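\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{probb}{Problem}
\renewcommand{\theprobb}{\Alph{probb}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\sE}{\mathsf E}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}
\title{Invariant bilinear differential operators on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify and construct all bilinear differential operators between irreducible tensor bundles on a contact $3$-manifold that commute with the contact vector fields. This is the contact counterpart of Grozman's theorem in dimension three. The list includes an analogue of the Schouten bracket that exists only at isolated weights. In every dimension $2n+1\geq3$, we prove that the largest order of an invariant bilinear operator is exactly four.
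\end{abstract}

\tableofcontents

\section{Introduction}

A Lie algebra $\mathfrak g$ of vector fields acts on spaces of tensor fields, and one may ask which differential operators between these spaces commute with $\mathfrak g$. The question goes back to Veblen and Schouten; see the surveys \cite{kir,gls}. The basic cases are the four Cartan series, in which $\mathfrak g$ consists of all vector fields, or of the divergence-free, Hamiltonian or contact ones.

For operators with one argument, the answer is due to A.~N.~Rudakov (\cite{rud1,rud2}) and, in the contact case, to I.~Kostrikin (see \cite{gls}, and \cite{ber} for differential forms). In the contact case one obtains the differentials of the Rumin complex (\cite{rum}). The next question is the following.

\begin{prob}\label{prob}
Describe the $\mathfrak g$-invariant \textbf{bilinear} differential operators between spaces of tensor fields with irreducible fibres.
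\end{prob}

P.~Grozman solved Problem \ref{prob} in 1980 for the Lie algebra of all vector fields, where the order is at most three (\cite{gro1}). For Hamiltonian vector fields he treated the plane, classified the first-order operators in every dimension, and found an exceptional operator of order two (\cite{gro2,gro3}). For contact vector fields there are classical examples, such as the Lagrange bracket and the Lie derivative, and further invariant constructions appear in \cite{ovs,co}. We know of no earlier classification in any dimension $2n+1\geq 3$, and of no sharp bound on the order.

This paper concerns the contact case. Let $V$ be an irreducible finite-dimensional $\mathfrak{sp}(2n,\C)$-module, $n\geq1$, and let $w\in\C$. We write $T(V,w)$ for the space of contact tensor fields with fibre $V$ and weight $w$ (see Section \ref{sec-fields}). The weight is normalized so that $T(\C,w)$ consists of the densities $f\alpha^{w/2}$, where $\alpha$ is a contact form. By the Darboux theorem we may work on $\R^{2n+1}$; the resulting operators are defined on every cooriented contact manifold. We consider invariant bilinear differential operators
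\begin{equation}\label{op}
D:T(V_1,w_1)\times T(V_2,w_2)\longrightarrow T(V_0,2n+2-w_0),\qquad N:=2n+2-w_0-w_1-w_2 .
\end{equation}
With this parametrization the three pairs $(V_i,w_i)$ play symmetric roles, and a non-zero $D$ has order $N$ (Lemma \ref{lem-symbol}).

For $n=1$ we have $V_i=S^{k_i}\C^2$. We then write $T(k,w)$ for $T(S^k\C^2,w)$, and $\Diff(\bk,\bw)$ for the space of operators \eqref{op}, where $\bk=(k_0,k_1,k_2)$ and $\bw=(w_0,w_1,w_2)$. We solve the following three problems.

\begin{probb}
For every $n$, find the largest order of a non-zero operator \eqref{op}.
\end{probb}
\begin{probb}
For $n=1$, determine $\dim\Diff(\bk,\bw)$ for all $\bk$ and $\bw$.
\end{probb}
\begin{probb}
For $n=1$, give an explicit basis of $\Diff(\bk,\bw)$.
\end{probb}

Thus Problem \ref{prob} is settled for contact $3$-manifolds. For $n\geq2$ we determine the largest order, but not the full list of operators.

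\subsection{Main results}

The first theorem answers Problem A.

\begin{thm}\label{thmA}
Let $n\geq1$. Every non-zero invariant operator \eqref{op} has order at most $4$. Order $4$ occurs for every $n$.
\end{thm}

Now let $n=1$. An invariant operator is determined by its \emph{horizontal symbol} (Lemma \ref{lem-symbol}). This is an $SL(2)$-invariant polynomial in vectors $\zeta_i,y_i\in\C^2$ $(i=0,1,2)$ with $\zeta_0+\zeta_1+\zeta_2=0$. It has total degree $N$ in the $\zeta_i$ and degree $k_i$ in $y_i$. Let $[\ ,\ ]$ be the determinant, read indices modulo $3$, and put
\[
\delta=[\zeta_i,\zeta_{i+1}],\quad P_{ij}=[\zeta_i,y_j],\quad v_i=[y_{i+1},y_{i+2}],\quad A=[y_1,y_0],\quad B=[y_2,y_0].
\]
Note that $\delta$ does not depend on $i$. We define
\begin{align*}
\Sigma&=k_2P_{12}A^{k_1}B^{k_2-1}-k_1P_{21}A^{k_1-1}B^{k_2},\\
\Theta_k&=kP_{12}P_{10}B^{k-1}+\delta B^k,\\
\Gamma&=(w_2-1)(w_2-3)P_{11}P_{12}-2(w_1-1)(w_2-1)P_{11}P_{22}+(w_1-1)(w_1-3)P_{21}P_{22}.
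\end{align*}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l}
 & $(k_0,k_1,k_2)$ & condition on $\bw$ & horizontal symbol\\ \hline
0 & $\sum k_i=2e$ even, all $k_i\leq e$ & none & $\prod v_i^{e-k_i}$\\ \hline
1a & $(k_1+k_2-1,k_1,k_2)$, $k_1,k_2\geq2$ & $w_1=-3k_1$, $w_2=-3k_2$ & $\Sigma$\\
1b & $(k,1,k)$ & $w_1=-3$ & $6\Sigma-(w_2+3k)P_{11}B^k$\\
1c & $(k,1,k)$ & $w_1=3$ & $P_{11}B^k$\\
1d & $(k-1,0,k)$ & $w_1=0$ & $P_{12}B^{k-1}$\\
1e & $(1,0,0)$ & none & $w_2P_{10}-w_1P_{20}$\\
1f & $(1,1,1)$ & none & $\sum(w_{i+1}-3)(w_{i+2}-3)P_{ii}v_i$\\ \hline
2a & $(0,0,0)$ & none & $\delta$\\
2b & $(0,1,1)$ & none & $\Gamma$\\
2c & $(k,0,k)$ & $w_1=-2$ & $\Theta_k$\\
2d & $(k,1,k-1)$ & $w_1=1$ & $P_{11}P_{10}B^{k-1}$\\
2e & $(2,0,0)$ & $w_1=w_2=0$ & $P_{10}P_{20}$\\ \hline
3a & $(1,0,0)$ & $w_0=3$, or $w_1=w_2=0$ & $\delta P_{00}$\\
3b & $(1,1,1)$ & $w_0=3$ & $P_{00}\Gamma$\\
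3c & $(2,1,0)$ & $w_1=1$, $w_2=0$ & $P_{11}P_{10}P_{20}$\\ \hline
4a & $(2,1,1)$ & $w_1=w_2=1$ & $P_{11}P_{10}P_{22}P_{20}$\\
4b & $(0,1,1)$ & $w_1=w_2\in\{1,3\}$ & $\delta P_{11}P_{22}$
\end{tabular}
\caption{The invariant bilinear operators in dimension three. The digit in the first column is the order $N$. In every row $w_0+w_1+w_2=4-N$, and $k$ denotes an integer $\geq2$.}\label{tab}
\end{table}

The next two theorems answer Problems B and C.

\begin{thm}\label{thmB}
The following two conditions on $(\bk,\bw)$ are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Diff(\bk,\bw)\neq\{0\}$.
\item[\rm(ii)] After a permutation of the pairs $(k_i,w_i)$, the parameters belong to a row of Table \ref{tab}.
\end{enumerate}
If they hold, then $\dim\Diff(\bk,\bw)=1$, except in the following five cases and their permutations, where the dimension is $2$:
\begin{equation}\label{double}
\begin{array}{c|c|l}
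\bk&\bw&\text{horizontal symbols}\\ \hline
(1,0,0)&(3,0,0)&P_{10},\quad P_{20}\\
(1,1,1)&(-3,3,3)&P_{11}B,\quad P_{22}A\\
(0,1,1)&(0,1,1)&P_{11}P_{12},\quad P_{21}P_{22}\\
(0,1,1)&(-2,1,3)&P_{11}P_{12},\quad (2P_{11}+P_{21})P_{22}\\
(2,1,1)&(0,1,1)&P_{11}P_{10}B,\quad P_{22}P_{20}A
\end{array}
\end{equation}
\end{thm}

\begin{thm}\label{thmC}
A basis of a non-zero space $\Diff(\bk,\bw)$ is given by the horizontal symbols in \eqref{double} in the five exceptional cases, and by the horizontal symbol in Table \ref{tab} otherwise. Every operator of order $3$ or $4$ is a composition of an operator of order at most $2$ with differentials of the Rumin complex.
\end{thm}

Theorem \ref{thmA} is proved in Section \ref{sec-general}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec-step2} for $N\leq4$, which suffices by Theorem \ref{thmA}.

\begin{rem}
(1) Row 2a is the Lagrange bracket of densities, and row 2c is the Lie derivative. Row 1f with $\bw=(5,-1,-1)$ is the tangent component of the Lie bracket of two vector fields tangent to the contact distribution (cf.\ \cite{ovs}).

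(2) Rows 1a and 1b, and the general members of the families 1f and 2b, appear to be new. Row 1a is an operator
\[
T(k,-3k)\times T(l,-3l)\longrightarrow T(k+l-1,\,1-3k-3l).
\]
It is given by the formula for the symmetric Schouten bracket, with derivatives taken along the contact distribution. Row 1b lets $T(1,-3)$ act on tensor fields of arbitrary weight.
\end{rem}

\section{The F-method for contact vector fields}

In this section $n$ is arbitrary. We express invariance as a system of differential equations for a polynomial. This is Rudakov's reduction to singular vectors (\cite{rud1}) followed by a Fourier transform, as in Kirillov's treatment of the line (\cite{kir}) and in the F-method of T.~Kobayashi (\cite{kob,kp}).

\subsection{Contact tensor fields}\label{sec-fields}

We use coordinates $(q_a,p_a,t)$, $1\leq a\leq n$, and the contact form $\alpha=dt+\sum(q_a\,dp_a-p_a\,dq_a)$. It is left-invariant for the Heisenberg group law
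\[
(q,p,t)(q',p',t')=\Bigl(q+q',\ p+p',\ t+t'+\sum(p_aq'_a-q_ap'_a)\Bigr).
\]
Put $\{F,G\}=\sum(F_{q_a}G_{p_a}-F_{p_a}G_{q_a})$ and $\Eu=\sum(q_a\p_{q_a}+p_a\p_{p_a})$. The contact vector fields are
\[
X_H=(2H-\Eu H)\,\p_t+H_t\Eu+\{H,\cdot\}.
\]
Let $E$ be the complex span of the functions $q_a,p_a$. The Poisson bracket restricts to a symplectic form $[\ ,\ ]$ on $E$, and it identifies $S^2E$ with $\mathfrak{sp}(E)$.

For a representation $(\rho,V)$ of $S^2E$, the module $T(V,w)$ is $C^\infty(\R^{2n+1},V)$ with the action
\begin{equation}\label{action}
L_H=X_H+wH_t+\rho(H^{(2)}).
\end{equation}
Here $H^{(2)}(g)\in S^2E$ is the quadratic Taylor term of $(q',p')\mapsto H(g\cdot(q',p',0))$. Each irreducible $V$ carries a non-degenerate invariant bilinear form $\langle\ ,\ \rangle$, and $T(\C,2n+2)$ is the space of forms of top degree.

\subsection{The F-system}

The \emph{full symbol} of an operator \eqref{op} is the $(V_0\otimes V_1\otimes V_2)^*$-valued polynomial
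\[
\varphi(\zeta_1,\tau_1,\zeta_2,\tau_2)(z_0\otimes z_1\otimes z_2)=\bigl\langle z_0,\ D(e^{\zeta_1+\tau_1t}z_1,\ e^{\zeta_2+\tau_2t}z_2)(0)\bigr\rangle\qquad(\zeta_i\in E,\ \tau_i\in\C).
\]
Its \emph{horizontal symbol} is $\sigma=\varphi|_{\tau_1=\tau_2=0}$.

For $b\in E$, let $\p_{i,b}$ be the derivative with respect to $\zeta_i$ in the direction $b$. For $h\in S^2E$, let $\rho_i(h)$ be precomposition with $\rho(h)$ in $z_i$. Given $\ell\in E$, we set
\[
\p_i=\p_{i,\ell},\qquad \eta_i=[\ell,\zeta_i],\qquad r_i=\tfrac12\rho_i(\ell^2).
\]
These operators commute with each other. Let $\vartheta_i$ be the Euler operator in $\zeta_i$, and define
\begin{align*}
G_m&=\sum_{i=1,2}\bigl(\eta_i\p_i^m+m\,r_i\p_i^{m-1}\bigr)\qquad(m\geq2),\\
\sE_i&=(\vartheta_i+w_i)\p_i+\sum_a\bigl(\rho_i(\ell q_a)\p_{i,p_a}-\rho_i(\ell p_a)\p_{i,q_a}\bigr),\qquad \sE=\sE_1+\sE_2 .
\end{align*}

\begin{prop}\label{prop-F}
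The map $D\mapsto\varphi$ identifies the invariant operators \eqref{op} with the $Sp(E)$-invariant polynomials that are homogeneous of degree $N$, where $\deg\zeta_i=1$ and $\deg\tau_i=2$, and satisfy
\begin{equation}\label{F}
\Bigl(G_2-\tfrac13\sum_{i=1,2}\tau_i\p_i^3\Bigr)\varphi=0,\qquad
\Bigl(\sE+\sum_{i=1,2}(\eta_i+\tau_i\p_i)\frac{\p}{\p\tau_i}\Bigr)\varphi=0
\end{equation}
for one, and hence for every, non-zero $\ell\in E$.
\end{prop}

\begin{proof}
Give $t$ degree $2$. The Hamiltonians of degree at most $1$ generate the left translations, and left-invariant operators correspond bijectively to polynomials $\varphi$. A left-invariant operator is invariant if and only if the invariance identity holds at the origin for all homogeneous polynomials $H$ of degree at least $2$. Degree $2$ gives $Sp(E)$-invariance and homogeneity.

The Hamiltonians of degree at least $3$ are generated by those of degree $3$. Indeed, $S^3E$ generates the irreducible modules $S^mE$ for $m\geq3$. Moreover, for $F\in S^mE$, the bracket of $t\ell$ with $t^aF$ is $t^{a+1}\{\ell,F\}$ plus a multiple of $t^a\ell F$, so induction on $a$ applies.

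It therefore suffices to take $H=\ell^3/3$ and $H=t\ell$. Both annihilate the value of a field at the origin. For them, \eqref{action} reads
\[
-\tfrac13\ell^3\p_t+\ell^2\{\ell,\cdot\}+\ell\rho(\ell^2),\qquad
\ell(t\p_t+\Eu+w)+t\{\ell,\cdot\}+\sum_a\bigl(p_a\rho(\ell q_a)-q_a\rho(\ell p_a)\bigr).
\]
Applying these operators to exponentials gives \eqref{F}.
\end{proof}

Write $\varphi=\sigma+\tau_1c_1+\tau_2c_2+O(\tau^2)$. The Hamiltonians $\ell^{m+1}/(m+1)$ give
\begin{equation}\label{G}
G_m\sigma=0\qquad(m\geq2),
\end{equation}
and the second equation in \eqref{F} gives
\begin{gather}
\sE\sigma+\eta_1c_1+\eta_2c_2=0,\label{E1}\\
(\sE+\p_i)c_i\equiv0\mod(\eta_1,\eta_2)\qquad(i=1,2).\label{E2}
\end{gather}
If $\eta_1c_1+\eta_2c_2=0$ for all $\ell$, then $c_1$ and $c_2$ vanish wherever $\zeta_1,\zeta_2$ are independent, and hence everywhere. Thus \eqref{E1} determines the invariant polynomials $c_1,c_2$.

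\begin{lemma}\label{lem-symbol}
{\rm(1)} If $D\neq0$, then $\sigma\neq0$, and the order of $D$ is $N$.

{\rm(2)} Regard $\sigma$ as a polynomial on $\{\zeta_0+\zeta_1+\zeta_2=0\}$. Permuting the indices $0,1,2$ takes horizontal symbols of invariant operators to horizontal symbols of invariant operators with the permuted parameters.
\end{lemma}

\begin{proof}
(1) Suppose that the lowest non-zero part $\varphi_a$ of $\varphi$ with respect to $\tau$ has degree $a\geq1$. Then \eqref{F} gives $\sum\eta_i\,\p\varphi_a/\p\tau_i=0$ for all $\ell$. As above, both derivatives vanish, which is impossible. So $\sigma\neq0$. It has degree $N$, and the other terms of $\varphi$ have smaller ordinary degree.

(2) This is Kirillov's duality (\cite{kir}). The trilinear form $\int\langle s_0,D(s_1,s_2)\rangle$ on compactly supported fields $s_i\in T(V_i,w_i)$ is invariant. Express it through left-invariant vector fields. Integration by parts removes all derivatives from any chosen argument and produces an invariant operator in the other two. The horizontal symbol is obtained by setting the central element $\p_t$ equal to zero, and integration by parts then becomes the relation $\zeta_0+\zeta_1+\zeta_2=0$.
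\end{proof}

For $n=1$ we proceed in two steps.
\begin{itemize}
\item Step 1. Solve \eqref{G}, which does not involve the weights.
\item Step 2. Determine the weights for which a solution of \eqref{G} extends to a solution of \eqref{F}.
\end{itemize}

\section{Step 1: Solving the equations \eqref{G}}\label{sec-step1}

In this section and the next one $n=1$. We evaluate symbols on $z_i=y_i^{k_i}$ and use the coordinates
\[
\ell=q,\qquad\zeta_i=\xi_iq+\eta_ip,\qquad y_i=u_iq+p .
\]
Then $\p_i=\p/\p\xi_i$, $r_i=\p/\p u_i$, $P_{ij}=\xi_i-\eta_iu_j$, $v_i=u_{i+1}-u_{i+2}$ and $\delta=\xi_1\eta_2-\xi_2\eta_1$. A \emph{solution} of degree $N$ and type $\bk$ is an $SL(2)$-invariant polynomial with these degrees that satisfies \eqref{G}.

\subsection{Description of the solutions}

\begin{prop}\label{prop-sol}
In degree $1$, the dimension of the space of solutions is the number of indices $i$ with $k_i=k_{i+1}+k_{i+2}-1$. The index $i=0$ contributes the basis element $\Sigma$, and the other indices contribute its cyclic permutations.

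In degrees $N\geq2$, the non-zero spaces of solutions are, up to permutation, the following, where $k\geq2$:
\[
\begin{array}{c|c|l}
N&\bk&\text{basis}\\ \hline
2+\sum k_i&\text{all }k_i\leq1&\delta\prod P_{ii}^{k_i}\\
2&(0,1,1)&P_{11}P_{12},\ P_{11}P_{22},\ P_{21}P_{22}\\
2&(2,0,0)&P_{10}P_{20}\\
2&(k,0,k)&\Theta_k\\
2&(k,1,k-1)&P_{11}P_{10}B^{k-1},\text{ and also }P_{22}P_{20}A\text{ if }k=2\\
2&(2,2,2)&\sum P_{ii}^2v_i^2-\delta v_0v_1v_2\\
3&(2,1,0)&P_{11}P_{10}P_{20}\\
3&(1,1,1)&P_{11}\Theta_1,\ P_{11}P_{10}P_{22},\text{ and their images under }1\leftrightarrow2\\
3&(k,1,k)&P_{11}\Theta_k\\
4&(2,1,1)&P_{11}P_{10}P_{22}P_{20}
\end{array}
\]
\end{prop}

These are the symbols of the bilinear operators on the plane that commute with Hamiltonian vector fields. Such operators were studied by Grozman (\cite{gro2,gro3}), to whom the first-order list and the operator of type $(2,2,2)$ are due. We claim no novelty for Proposition \ref{prop-sol}, but we prove it because we need this explicit form.

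\subsection{Auxiliary lemmas}

We begin with the symmetry of \eqref{G}. The derivations $\p_i-\p_a:=\p/\p\xi_i-\p/\p\xi_a$ act on polynomials on $\{\sum\zeta_i=0\}$. For $m\geq0$ put
\[
G^{(a)}_m=\sum_{i=0}^2\bigl(\eta_i(\p_i-\p_a)^m+m\,r_i(\p_i-\p_a)^{m-1}\bigr).
\]
Then $G_0^{(a)}=0$, the operator $G^{(a)}_1$ annihilates invariants, and $G^{(0)}_m=G_m$ for $m\geq2$. The binomial formula gives
\begin{equation}\label{chart}
G_m^{(a)}=\sum_s\binom ms(\p_b-\p_a)^s\,G^{(b)}_{m-s}.
\end{equation}
Hence the notion of a solution is symmetric in the three indices. More generally, if the operators of index less than $m$ annihilate a polynomial modulo $\eta^2$, then its image under $G_m^{(a)}$ is independent of $a$ modulo $\eta^2$. Here $\eta^2$ stands for the square of the ideal $(\eta_1,\eta_2)$.

If $\sigma$ is a solution with $k_i=0$, then $P_{ii}\sigma$ is a solution. Indeed, for $i=1$ we have
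\[
G_m(P_{11}\sigma)=P_{11}G_m\sigma+m\eta_1\p_1^{m-1}\sigma-m\eta_1\p_1^{m-1}\sigma=0.
\]
The polynomials $1$, $P_{10}$, $P_{12}$, $P_{10}P_{20}$, $\delta$ and $\Theta_k$ $(k\geq1)$ are solutions by inspection. So all polynomials of degree at least $3$ in Proposition \ref{prop-sol} are solutions, and so are those of type $(0,1,1)$.

Let $\mathcal P_{d,e}$ be the space of polynomials that are homogeneous of degree $d$ in $\xi_1,\xi_2$ and of degree $e$ in the differences of the $u_i$.

\begin{lemma}\label{lem-aux}
Let $e\geq1$ and $\chi\in\mathcal P_{d,e}$.
\begin{enumerate}
\item[\rm(1)] If $(r_1\p_1+r_2\p_2)(\delta\chi)=0$, then $\chi=0$.
\item[\rm(2)] If $d\geq2$ and $(r_1\p_1^m+r_2\p_2^m)\chi=0$ for $m=1,2$, then $\chi$ is a linear combination of the three polynomials $\xi_i^dv_i^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Setting $\eta=\xi$ after differentiation gives $(\xi_2r_1-\xi_1r_2)\chi=0$. Hence $\chi=Z^eF(\xi)$, where $Z=\xi_1A+\xi_2B$ and $F$ is a homogeneous polynomial. Now
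\[
(r_1\p_1+r_2\p_2)(\delta Z^eF)=e(e+2+\deg F)\,\delta Z^{e-1}F,
\]
so $F=0$.

(2) As polynomials in $r_1,r_2,\p_1,\p_2$, the two operators are coprime. By the Koszul resolution, their common kernel in $\mathcal P_{d,e}$ has dimension
\[
(d+1)(e+1)-de-(d-1)e+(d-2)(e-1)=3 .
\]
The polynomials $\xi_i^dv_i^e$ are independent and lie in this kernel.
\end{proof}

Let $\sigma\neq0$ be a solution, and write $\sigma=\delta^j\psi$ with $\psi$ not divisible by $\delta$. The translates of $\{\eta=0\}$ under $SL(2)$ fill $\{\delta=0\}$, so $\psi_0:=\psi|_{\eta=0}$ is non-zero. By invariance,
\[
\psi_0\in\mathcal P_{N-2j,e},\qquad k_0+k_1+k_2=N-2j+2e .
\]

\begin{lemma}\label{lem-j}
Either $j=0$, or $j=1$ and $e=0$. In particular, if $\sum k_i\geq N$, a solution is determined by its restriction to $\eta=0$.
\end{lemma}

\begin{proof}
If $j\geq2$, then
\[
G_2\sigma\equiv j(j-1)\eta_1\eta_2(\eta_1+\eta_2)\delta^{j-2}\psi\not\equiv0\mod\delta^{j-1}.
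\]
If $j=1$, the part of $G_2\sigma$ linear in $\eta$ is $2(r_1\p_1+r_2\p_2)(\delta\psi_0)$. Lemma \ref{lem-aux}(1) then gives $e=0$, so that $\sum k_i=N-2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-sol}}

We distinguish three cases.

\medskip\noindent\underline{Case 1}: $N=1$. Write $\psi_0=\xi_1b_1+\xi_2b_2$. The equations \eqref{G} reduce to $r_1b_1+r_2b_2=0$. So $b_1=r_2H$ and $b_2=-r_1H$ for a unique $H\in\mathcal P_{0,e+1}$.

Put $a_i=e+1-k_i$, so that $\sum a_i=e+2$, and suppose that $a_i\geq2$. Since $b_1,b_2$ have degree at most $k_i$ in $u_i$, they are divisible by $v_i^{a_i-1}$. Hence $H$ is divisible by $v_i^{a_i}$. The space of such $H$ has dimension $\max(0,\sum_{a_i\leq1}a_i)$, which is at most the number of $i$ with $a_i=1$.

The condition $a_i=1$ means $k_i=k_{i+1}+k_{i+2}-1$. For such $i$, the corresponding cyclic permutation of $\Sigma$ is a solution with $H=\pm v_0^{a_0}v_1^{a_1}v_2^{a_2}/v_i$. These solutions are independent, because the $1/v_i$ are.

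\medskip\noindent\underline{Case 2}: $N\geq2$ and $e\geq1$. Here $j=0$. Restricting \eqref{G} to $\eta=0$ and using Lemma \ref{lem-aux}(2), we get $\psi_0=\sum b_i\xi_i^Nv_i^e$ with $b_i\in\C$. Let $I=\{i:b_i\neq0\}$. The $\xi_i^N$ are independent, so $k_{i+1},k_{i+2}\geq e$ for $i\in I$. For such $i$ define
\[
\Phi_i=P_{ii}^{k_i}P_{i,i+1}^{k_{i+1}-e}P_{i,i+2}^{k_{i+2}-e}v_i^e,\qquad
\gamma_i=\frac{(N-1)(N-2k_i)}{2(e+1)},\qquad
\sigma_i=\Phi_i+\gamma_i\,\delta\,\xi_i^{N-2}v_i^{e+1}.
\]
In the coordinates $\zeta_i,\zeta_{i+1}$ we find, modulo $\eta^2$ and for $2\leq m\leq N$,
\[
G_m^{(i+2)}\Phi_i\equiv(N-1)\cdots(N-m+1)\,(N-mk_i)\,\eta_i\xi_i^{N-m}v_i^e .
\]
The image of $\delta\xi_i^{N-2}v_i^{e+1}$ is $-2(e+1)\eta_i\xi_i^{N-2}v_i^e$ for $m=2$, and zero for $m\neq2$. Thus $G_2\sigma_i\equiv0$ by \eqref{chart}.

We have $\sigma\equiv\sum b_i\Phi_i+\delta\chi$, where $\chi\in\mathcal P_{N-2,e+1}$ is the restriction to $\eta=0$ of an invariant of type $\bk$. Apply $G_2$ to $\sigma-\sum b_i\sigma_i$. Lemma \ref{lem-aux}(1) shows that $\sigma\equiv\sum b_i\sigma_i$, that is,
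\begin{equation}\label{chi}
\chi=\sum_{i\in I}b_i\gamma_i\,\xi_i^{N-2}v_i^{e+1},\qquad\text{and}\qquad\deg_{u_l}\chi\leq k_l\quad(l=0,1,2).
\end{equation}

Suppose $N\geq3$. For $s\geq0$ the three polynomials $\eta_i\xi_i^sv_i^e$ are independent, as one sees by specializing $\eta_i=v_i=\xi_i$. Hence $G_3\sigma=0$ gives $N=3k_i$ for all $i\in I$. If $N\geq4$, then $G_4\sigma=0$ gives $N=4k_i$ in the same way, which is absurd. So $N=3$, and $k_i=1$ and $\gamma_i=1/(e+1)$ for $i\in I$.

The $\xi_i$ are pairwise independent, so \eqref{chi} forces $k_{i+1},k_{i+2}\geq e+1$. Since $\sum k_l=2e+3$, both are equal to $k:=e+1\geq2$, and $I=\{i\}$. By Lemma \ref{lem-j} the only solution, for $i=1$, is $P_{11}\Theta_k$ up to a scalar.

Suppose $N=2$. Then $\sum k_l=2e+2$ and $\gamma_i=(1-k_i)/(e+1)$. Condition \eqref{chi} is also sufficient, since $G_2\sigma$ has degree $1$ in $\zeta$ and the higher $G_m$ annihilate $\sigma_i$. For $i\in I$, up to the order of the last two entries, the possibilities for $(k_i;k_{i+1},k_{i+2})$ are as follows.
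\begin{itemize}
\item $(0;e+1,e+1)$, or $(1;e,e+1)$ with $e\geq2$. Here $I=\{i\}$, and we obtain $\Theta_k$ and $P_{11}P_{10}B^{k-1}$.
\item $(0;e,e+2)$, or $(2;e,e)$ with $e\geq3$. Here $I=\{i\}$ and $\gamma_i\neq0$, so \eqref{chi} fails.
\item A permutation of $(2,1,1)$. Here \eqref{chi} says that $b_l=0$ for the index with $k_l=2$. This leaves two solutions.
\item $(2;2,2)$. Here \eqref{chi} says that $b_0=b_1=b_2$, and then $\chi=-b_0v_0v_1v_2$.
\end{itemize}

\medskip\noindent\underline{Case 3}: $N\geq2$ and $e=0$. Write $\psi\equiv F(\xi)-\sum u_iM_i(\xi,\eta)$ modulo $\eta^2$, where $\deg F=\sum k_i$ and $M_i$ is linear in $\eta$. Clearly $M_i=0$ if $k_i=0$. By invariance, $\psi=F(\xi)\prod(1-su_i)^{k_i}$ when $\eta=s\xi$. Therefore
\begin{equation}\label{M}
M_i|_{\eta=\xi}=k_iF .
\end{equation}
The part of \eqref{G} of degree $j+1$ in $\eta$ is
\begin{equation}\label{layer}
\sum_{i=1,2}\eta_if(\p_i)(\delta^jF)=\sum_{i=1,2}f'(\p_i)(\delta^jM_i)
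\end{equation}
for every polynomial $f(s)$ divisible by $s^2$. The coefficients of $f$ may be polynomials in $\p_1,\p_2$. Choosing $f'(s)=s(s-\p_1)(s-\p_2)$ and $f'(s)=s^2(s-\p_1)(s-\p_2)$, we obtain
\begin{equation}\label{K}
(\eta_1K_1+\eta_2K_2)(\delta^jF)=0,\qquad(\eta_1K_1'+\eta_2K_2')(\delta^jF)=0 .
\end{equation}
Here $K_1=\p_1^3(2\p_2-\p_1)$ and $K_1'=\p_1^4(5\p_2-3\p_1)$, and $K_2,K_2'$ are their images under $1\leftrightarrow2$.

Suppose $j=1$. Take $f=s^2$ in \eqref{layer} and then set $\eta=\xi$. By \eqref{M},
\[
\xi_1\xi_2(\p_1-\p_2)F=(k_1\xi_2-k_2\xi_1)F .
\]
Hence $F=\prod\xi_i^{k_i}$ up to a scalar. The coefficient of $\eta_1^2$ in \eqref{K} gives $K_1(\xi_2F)=0$, and the coefficient of $\xi_2^{k_2}$ in this equation gives $k_0+k_1\leq2$. By symmetry the same bound holds for every pair of indices. The type $(2,0,0)$ is impossible, since $M_1=M_2=0$ and \eqref{layer} would give $\p_1^2(\xi_2F)=0$. So all $k_i\leq1$. The solution $\sigma-\delta\prod P_{ii}^{k_i}$ is divisible by $\delta^2$, and it vanishes by Lemma \ref{lem-j}.

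Suppose $j=0$. Then $N=\sum k_i$, and $\sigma$ is determined by $F$. By \eqref{K}, each of $K_1,K_2,K_1',K_2'$ annihilates $F$. The ideal they generate contains all monomials of degree $5$, so $N\leq4$.

For the types $(0,1,1)$ and $(1,1,1)$, the listed solutions realize every $F$. If $k_1=k_2=0$, then \eqref{layer} gives $\p_1^2F=\p_2^2F=0$. So $F\in\C\xi_1\xi_2$, and we obtain $P_{10}P_{20}$. Two possibilities remain. In both we write $M_1=\eta_1m_1+\eta_2m_2$, so that
\begin{equation}\label{m}
\xi_1m_1+\xi_2m_2=k_1F .
\end{equation}

\emph{(a) $N\geq3$ and exactly one $k_i$ vanishes}, say $k_2=0$. Taking $f'=s(s-\p_1)$ and $f'=s^2(s-\p_1)$ in \eqref{layer}, we see that $F$ is annihilated by
\[
\p_1^3,\qquad\p_2^2(2\p_2-3\p_1),\qquad\p_2^3(3\p_2-4\p_1).
\]
These generate all monomials of degree $4$. So $N=3$ and $F=a\xi_1^2\xi_2+b\xi_0^2\xi_2$, and we may assume $\bk=(2,1,0)$. Taking $f=s^2$ gives $2\p_1m_i=\p_i^2F$ for $i=1,2$. The coefficient of $\xi_1^2\xi_2$ in \eqref{m} now gives $a+2b=a+b$. Hence $b=0$ and $\sigma=aP_{11}P_{10}P_{20}$.

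\emph{(b) $N=4$ and $\bk=(2,1,1)$.} From $K_1F=K_2F=0$ we get $F=\sum b_i\xi_{i+1}^2\xi_{i+2}^2$. Put $J=\p_1(\p_1-\p_2)$. Taking $f'=s(s-\p_2)$ in \eqref{layer} gives
\[
6Jm_1=\p_1^2(2\p_1-3\p_2)F,\qquad6Jm_2=-\p_2^3F .
\]
Applying $J^2$ to \eqref{m}, we find
\[
k_1J^2F=2J\bigl((2\p_1-\p_2)m_1-\p_1m_2\bigr)=\tfrac13\bigl(4\p_1^4-8\p_1^3\p_2+3\p_1^2\p_2^2+\p_1\p_2^3\bigr)F .
\]
This reads $4(b_0+b_1+b_2)=4(b_0+2b_1+b_2)$. So $b_1=0$, and $b_2=0$ by symmetry. Hence $\sigma=b_0P_{11}P_{10}P_{22}P_{20}$. This completes the proof of Proposition \ref{prop-sol}. \qed

\section{Step 2: Proof of Theorems \ref{thmB} and \ref{thmC}}\label{sec-step2}

We now decide which solutions of degree $N\leq4$ are horizontal symbols of invariant operators. In the coordinates of Section \ref{sec-step1},
\[
\sE_i=(\vartheta_i+w_i-k_i-2)\p_i+2r_iY_i,\qquad Y_i=u_i\frac{\p}{\p\xi_i}+\frac{\p}{\p\eta_i}.
\]
If $k_i=0$, this acts as $(\vartheta_i+w_i)\p_i$. The computations below use only the rules
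\begin{gather*}
\p_iP_{ij}=1,\quad r_jP_{ij}=-\eta_i,\quad Y_iP_{ij}=u_i-u_j,\quad Y_1\delta=-P_{21},\quad Y_2\delta=P_{12},\\
\delta=\eta_2P_{1j}-\eta_1P_{2j},\qquad(A-B)P_{10}=AP_{12}-BP_{11},
\end{gather*}
together with $\zeta_0=-\zeta_1-\zeta_2$ and $\sum w_i=4-N$. We abbreviate
\[
P=P_{11},\quad Q=P_{12},\quad R=P_{10},\qquad P'=P_{22},\quad Q'=P_{21},\quad R'=P_{20},
\]
and put $C(\sigma)=\sE\sigma|_{\eta=0}$. By \eqref{E1}, the condition $C(\sigma)=0$ is necessary.

\subsection{Orders at most two}

\begin{lemma}\label{lem-low}
A solution $\sigma$ of degree $N\leq2$ is the horizontal symbol of an invariant operator if and only if $C(\sigma)=0$.
\end{lemma}

\begin{proof}
For $N\leq1$ we have $C(\sigma)=\sE\sigma$, and we take $\varphi=\sigma$. For $N=2$, $\sE\sigma$ is a sum of two invariants, bilinear in $(\ell,\zeta_1)$ and in $(\ell,\zeta_2)$ respectively. The condition $C(\sigma)=0$ says that both are alternating. They are then divisible by $\eta_1$ and $\eta_2$ respectively, so \eqref{E1} holds with invariants $c_1,c_2$ independent of $\zeta$. The polynomial $\sigma+\tau_1c_1+\tau_2c_2$ satisfies \eqref{F}.
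\end{proof}

For $N=0$ we obtain row 0 by the Clebsch--Gordan rule.

Let $N=1$. We have
\[
C(\Sigma)=k_2(w_1+3k_1)A^{k_1}B^{k_2-1}-k_1(w_2+3k_2)A^{k_1-1}B^{k_2}.
\]
This gives rows 1a and 1d, which are the types with a one-dimensional space of solutions. There are three other types.
\begin{itemize}
\item For $(k,1,k)$ with $k\geq2$,
\[
C(a\Sigma+bPB^k)=ak(w_1+3)AB^{k-1}+\bigl(b(w_1-3)-a(w_2+3k)\bigr)B^k .
\]
The kernel is one-dimensional for $w_1=\pm3$ and zero otherwise. This gives rows 1b and 1c.
\item For $(1,0,0)$ we have $C(aR+bR')=aw_1+bw_2$. This gives row 1e and the first case of \eqref{double}.
\item For $(1,1,1)$ the $P_{ii}v_i$ form a basis of the solutions, and $C(P_{ii}v_i)=(w_i-3)v_i$. The only linear relation among the $v_i$ is $\sum v_i=0$. This gives row 1f and the second case of \eqref{double}.
\end{itemize}

Let $N=2$. We have
\begin{gather*}
C(\delta)=0,\qquad C(\Theta_k)=2k(w_1+2)\xi_1B^{k-1},\qquad C(RR')=w_1\xi_2+w_2\xi_1,\\
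C(PRB^{k-1})=2(w_1-1)\xi_1B^{k-1},\qquad C(P'R'A)=2(w_2-1)\xi_2A .
\end{gather*}
These give rows 2a, 2c, 2d, 2e and the last case of \eqref{double}. For the type $(0,1,1)$,
\[
C(aPQ+bPP'+cP'Q')=\bigl(2(w_1-1)a+(w_2-3)b\bigr)\xi_1+\bigl((w_1-3)b+2(w_2-1)c\bigr)\xi_2 .
\]
The kernel is $\C\Gamma$ unless $(w_1,w_2)$ is $(1,1)$, $(1,3)$ or $(3,1)$, where it is two-dimensional. This gives row 2b and the two remaining cases of \eqref{double}.

Finally, for the type $(2,2,2)$ we have $C(P_{ii}^2v_i^2)=2(w_i-3)\xi_iv_i^2$ and $C(\delta v_0v_1v_2)=2\sum\xi_iv_i^2$. The condition is therefore $\sum(w_i-4)\xi_iv_i^2=0$. It forces $w_i=4$ for all $i$, which contradicts $\sum w_i=2$. Thus Grozman's exceptional operator on the plane has no contact analogue.

\subsection{Orders three and four: necessary conditions}

\noindent\underline{Types $(2,1,0)$ and $(2,1,1)$}. We have
\[
C(PRR')=2(w_1-1)\xi_1\xi_2+w_2\xi_1^2,\qquad C(PRP'R')=2(w_1-1)\xi_1\xi_2^2+2(w_2-1)\xi_1^2\xi_2 .
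\]
These force the weights in rows 3c and 4a.

\medskip\noindent\underline{Type $(1,0,0)$}. For $\sigma=\delta(R+R')$, equation \eqref{E1} gives $c_1=w_2R+(3+w_1+2w_2)R'$. Then \eqref{E2} reads $2w_2(3-w_0)=0$. By symmetry $w_1(3-w_0)=0$ as well. This is the condition in row 3a.

\medskip\noindent\underline{Type $(0,1,1)$}. We have
\begin{equation}\label{four}
\begin{aligned}
\sE_1(\delta PP')&=\bigl(2(w_1-1)\eta_2P+(4-w_1)\eta_1Q'\bigr)P',\\
\sE_2(\delta PP')&=-\bigl(2(w_2-1)\eta_1P'+(4-w_2)\eta_2Q\bigr)P .
\end{aligned}
\end{equation}
Hence $c_1=2(w_2-1)PP'+(w_1-4)Q'P'$, and \eqref{E2} reads
\[
2(w_2-1)\bigl((w_2-3)\xi_1+2(w_1-3)\xi_2\bigr)=0 .
\]
Together with its image under $1\leftrightarrow2$, this is the condition in row 4b.

\medskip\noindent\underline{Type $(k,1,k)$}. For every $k\geq1$,
\begin{equation}\label{theta}
\sE(P\Theta_k)=(w_1+1)\p_1(P\Theta_k)-\eta_1\bigl(6kAQ-5BQ'+(w_2-3k)BP\bigr)B^{k-1}-4\eta_2PB^k .
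\end{equation}
Let $k\geq2$, so that $P\Theta_k$ is the only solution up to a scalar. Since $C(P\Theta_k)=3k(w_1+1)\xi_1^2B^{k-1}$, we need $w_1=-1$. Then $c_2=4PB^k$ and $(\sE+\p_2)c_2=-16B^k$, contrary to \eqref{E2}. So there is no operator of this type.

\medskip\noindent\underline{Type $(1,1,1)$}. Let $\Theta_1'$ be the image of $\Theta_1$ under $1\leftrightarrow2$, and write
\[
\sigma=a_0P\Theta_1+a_1PRP'+a_2PR'P'+a_3P'\Theta_1',\qquad F=\sigma|_{\eta=0}=\sum_sa_s\xi_1^{3-s}\xi_2^s .
\]
We use \eqref{theta} with $k=1$, the identities
\begin{align*}
\p_1(P\Theta_1)&=3PR+\eta_1(AQ-2BP-BQ')+2\eta_2BP,\\
\sE(PRP')&=(w_1-1)(P+R)P'+(w_2-3)PR-3\eta_1AP',\\
RP'-R'P&=\eta_1AP'-\eta_2BP,
\end{align*}
and their images under $1\leftrightarrow2$. The condition $C(\sigma)=0$ becomes
\begin{equation}\label{lin}
\begin{gathered}
3(w_1+1)a_0+(w_2-3)a_1=0,\qquad(w_1-1)a_1+(w_2-1)a_2=0,\\
(w_1-3)a_2+3(w_2+1)a_3=0 .
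\end{gathered}
\end{equation}
Equation \eqref{E1} then gives, for some constant $\kappa$,
\[
c_1=a_0\bigl((5-w_1)AQ+(2w_1+w_2-1)BP+(w_1-4)BQ'\bigr)+\kappa AP' .
\]
The operator $\sE+\p_1$ sends $AQ$, $BP$, $BQ'$, $AP'$ respectively to
\[
(w_1+2)A-2B,\qquad(w_1-2)B,\qquad(w_2+1)B-2A,\qquad(w_2-3)A .
\]
So the coefficient of $B$ in \eqref{E2} is $-2a_0(w_0-3)(w_1-3)$, and it must vanish. Now $a_0=0$ means that $\xi_2$ divides $F$. By Lemma \ref{lem-symbol}(2), for every $i$,
\begin{equation}\label{div}
w_{i+1}\neq3\ \text{ and }\ w_{i+2}\neq3\quad\Longrightarrow\quad\xi_i\text{ divides }F .
\end{equation}

If no weight equals $3$, then $a_0=a_3=0$, and \eqref{lin} gives $\sigma=0$. We may therefore assume $w_0=3$, that is, $w_1+w_2=-2$. The system \eqref{lin} then has rank $3$ unless $w_1=w_2=-1$. In that case \eqref{lin} gives $a_1=a_2=0$, and \eqref{div} with $i=0$ gives $a_0=a_3$. So the space of operators has dimension at most one, and the condition in row 3b is necessary.

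\subsection{Orders three and four: existence}

In dimension three the Rumin complex (\cite{rum}) is
\[
T(0,0)\xrightarrow{\ d_0\ }T(1,1)\xrightarrow{\ d_1\ }T(1,3)\xrightarrow{\ d_2\ }T(0,4).
\]
Up to non-zero scalars, the horizontal symbols of $d_0,d_1,d_2$ are $[\zeta,y]$, $[\zeta,y][\zeta,y']$ and $[\zeta,y]$. We may precompose the $i$th argument of an invariant trilinear form with one of these operators. On horizontal symbols, $d_0$ substitutes $\zeta_i$ for $y_i$, $d_2$ multiplies by $P_{ii}$, and $d_1$ does the first followed by the second. This produces all the remaining rows.
\begin{itemize}
\item From row 2a, using $d_2$ in argument $0$, we get row 3a with $w_0=3$. Using $d_2$ in arguments $1$ and $2$, we get row 4b with $w_1=w_2=3$.
\item From row 2b with $w_0=4$, where $\Gamma\neq0$, using $d_2$ in argument $0$, we get row 3b.
\item From $P_{10}$ with $\bw=(3,0,0)$, using $d_1$ in argument $0$, we get row 3a with $w_1=w_2=0$.
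\item From the operator $AB$ of order zero, using $(d_1,d_0)$ or $(d_1,d_1)$ in arguments $1$ and $2$, we get rows 3c and 4a.
\item From the operator $v_0$ of order zero, using $(d_1,d_1)$, we get row 4b with $w_1=w_2=1$.
\end{itemize}
This proves Theorems \ref{thmB} and \ref{thmC} for $N\leq4$. \qed

\section{The case of arbitrary dimension: proof of Theorem \ref{thmA}}\label{sec-general}

Let $n\geq1$. The Lagrange bracket of two densities has full symbol $[\zeta_1,\zeta_2]+w_2\tau_1-w_1\tau_2$, which satisfies \eqref{F}. The last Rumin differential $T(E,2n+1)\to T(\C,2n+2)$ is a divergence. Precomposing both arguments of the bracket with it gives a non-zero invariant operator of order $4$. It remains to prove the upper bound.

\subsection{Reduction to order five}

Let $D\neq0$ be an invariant operator with horizontal symbol $\sigma$. Let $\Pi\subset E$ be a symplectic plane, and decompose each $V_i$ into irreducible $\mathfrak{sl}(\Pi)$-modules. For $\ell\in\Pi$, the operators $G_m$ involve only derivatives along $\Pi$ and the action of $\mathfrak{sl}(\Pi)$. Hence every component of $\sigma|_{\Pi\times\Pi}$ is a solution in the sense of Section \ref{sec-step1}.

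A generic pair $(\zeta_1,\zeta_2)$ spans a symplectic plane, all such planes are conjugate, and $\sigma\neq0$. So $\sigma|_{\Pi\times\Pi}\neq0$, and Proposition \ref{prop-sol} gives $N\leq5$.

Suppose $N=5$. Then every non-zero component is a multiple of $\delta P_{11}P_{22}(P_{10}+P_{20})$. It follows that
\[
\sigma=\Phi+\Phi',
\]
where $\Phi$ and $\Phi'$ have bidegrees $(3,2)$ and $(2,3)$ in $(\zeta_1,\zeta_2)$, and $\Phi(\zeta_1,\zeta_2)\neq0$ whenever $[\zeta_1,\zeta_2]\neq0$.

\begin{lemma}\label{lem-five}
If $N=5$, then $w_2$ is an integer with $w_2\geq n$.
\end{lemma}

By Lemma \ref{lem-symbol}(2), the same then holds for $w_0$ and $w_1$. This contradicts $w_0+w_1+w_2=2n-3$. So Theorem \ref{thmA} follows from Lemma \ref{lem-five}.

\subsection{Proof of Lemma \ref{lem-five}}

\noindent\underline{Case $n=1$}. We may take $\Phi=\delta PP'R$. By \eqref{E1} and \eqref{four}, the component of $c_1$ of bidegree $(3,0)$ is zero, and that of bidegree $(2,1)$ is $2(w_2-1)PRP'$. The coefficient of $\xi_1^2$ in \eqref{E2} is therefore $2(w_2-1)(w_2-3)$. Hence $w_2\in\{1,3\}$.

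\medskip\noindent\underline{Case $n\geq2$}. Let $\bigwedge_0^aE$ be the space of primitive $a$-vectors. For $b\in E$, let $\eps_b$ be exterior multiplication by $b$, and let $\iota_b$ be contraction with $[b,\cdot]$. On $\bigwedge E$ we have $\rho(bb')=\eps_b\iota_{b'}+\eps_{b'}\iota_b$.

We use the following theorem of Rudakov (\cite{rud2}; it is recalled in \cite{gro3}). The second-order linear operators between irreducible symplectic tensor bundles that commute with Hamiltonian vector fields are the multiples of $d_+d_-$ on primitive $a$-forms, $1\leq a\leq n$. The symbol of $d_+d_-$ is proportional to $\rho(\zeta^2)=2\eps_\zeta\iota_\zeta$. Equivalently, let $V$ be irreducible, and suppose that a non-zero $V^*$-valued quadratic form in $\zeta$ is annihilated by $[\ell,\zeta]\p_\ell^2+\rho(\ell^2)\p_\ell$ for all $\ell$. Then $V=\bigwedge_0^aE$ with $1\leq a\leq n$, and the form is $\lambda\circ\rho(\zeta^2)$ for a unique $\lambda\in V^*$.

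The component of bidegree $(3,1)$ of $G_2\sigma=0$ is $(\eta_2\p_2^2+2r_2\p_2)\Phi=0$. Fix $\zeta_1=p_1$, and let $E'$ be the symplectic complement of the span of $q_1,p_1$. Rudakov's theorem gives $V_2=\bigwedge_0^aE$ with $1\leq a\leq n$, and
\[
\Phi(p_1,\zeta)=\beta\circ\rho(\zeta^2)
\]
for an $Sp(E')$-equivariant linear map $\beta:V_2\to(V_0\otimes V_1)^*$. The image of $\rho(q_1^2)$ is the irreducible $Sp(E')$-module
\[
U=q_1\wedge{\textstyle\bigwedge_0^{a-1}}E' .
\]
Since $\Phi(p_1,q_1)\neq0$, the map $\beta$ is injective on $U$.

Now take $\ell\in E'$, and evaluate the component of bidegree $(3,1)$ of \eqref{E1} at $\zeta_1=p_1$ and $\zeta_2=\zeta:=q_1$. There $\eta_1=\eta_2=0$, so $\sE_2\Phi=0$. This says that $\beta\circ X=0$, where
\[
X=(1+w_2)\rho(\ell\zeta)+\sum_{s=1}^n\bigl(\rho(p_s\zeta)\rho(\ell q_s)-\rho(q_s\zeta)\rho(\ell p_s)\bigr).
\]
Put $L=\sum\eps_{q_s}\eps_{p_s}$. We expand the sum using $\iota_b\eps_{b'}+\eps_{b'}\iota_b=[b,b']$ and $[\ell,\zeta]=0$. On primitive $a$-vectors its four terms are
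\[
(1-a)\eps_\ell\iota_\zeta,\qquad-\eps_\zeta\iota_\ell+2L\iota_\zeta\iota_\ell,\qquad-\eps_\zeta\iota_\ell,\qquad(a-1-2n)\eps_\zeta\iota_\ell .
\]
Therefore
\[
X=(w_2+2-a)\,\eps_\ell\iota_\zeta+(w_2+a-2n-2)\,\eps_\zeta\iota_\ell+2L\iota_\zeta\iota_\ell .
\]

If $a<n$, take $\ell=p_2$ and $z=q_2\wedge\dots\wedge q_{a+1}$. Then $Xz=(w_2+a-2n-2)\,q_1\wedge\iota_\ell z$, and $q_1\wedge\iota_\ell z$ is a non-zero element of $U$. Hence $w_2=2n+2-a>n$.

If $a=n$, then $L$ annihilates $V_2$. Since $[\iota_b,L]=-\eps_b$, we have $L\iota_\zeta\iota_\ell=\eps_\zeta\iota_\ell-\eps_\ell\iota_\zeta$ on $V_2$, and so $X=(w_2-n)\rho(\ell\zeta)$. Take $\ell=q_2$ and the primitive vector
\[
z=(q_1\wedge p_1-q_2\wedge p_2)\wedge q_3\wedge\dots\wedge q_n .
\]
Then $\rho(\ell\zeta)z=2\,q_1\wedge\dots\wedge q_n$ is a non-zero element of $U$. Hence $w_2=n$.

This proves Lemma \ref{lem-five}, and with it Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. \qed

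\end{document}
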